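\documentclass{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{example}{Example}

\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbD}{\mathbb{D}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbT}{\mathbb{T}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\frg}{\mathfrak{g}}
\newcommand{\frp}{\mathfrak{p}}
\newcommand{\frt}{\mathfrak{t}}
\newcommand{\fin}{\mathrm{fin}}
\newcommand{\vf}{\varphi}
\newcommand{\la}{\lambda}
\newcommand{\scal}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\rank}{rank}
\let\wh=\widehat
\let\wtd=\widetilde
\let\ov=\overline

\title{\bf Cartan decomposition for maximal ideal spaces of invariant
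function algebras on homogeneous spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Let $A$ be an invariant function algebra on a homogeneous space $M$ of a
compact Lie group $G$. If $M$ is commutative, we prove that the maximal
ideal space $\cM_A$ is the union of the hulls of torus orbits of dimension
at most $\rank M$. This extends Gichev's decomposition $\cM_A=G\wh TG$ for
bi-invariant algebras. For connected $G$ the hypothesis is optimal: the
decomposition holds for all algebras on $\bbT\times M$ only if $M$ is
commutative. Gichev suggested that $\cM_A$ is an orbit of the semigroup
attached to $A$. We show that this holds for wavefront spaces and fails on
$\bbT\times M$ for every other commutative $M$. Finally, we prove his
Hilbert--Mumford criterion in Banach spaces for all orbits, with the sharp
bound for the number of one parameter semigroups.
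\end{abstract}

\section*{Introduction}

Let $M=G/K$ be a homogeneous space of a compact Lie group. An {\it
invariant algebra} on $M$ is a closed $G$-invariant subalgebra
$A\subseteq C(M)$ containing the constants. We are concerned with its
maximal ideal space $\cM_A$. If $A$ is generated by a finite dimensional
invariant subspace, then $\cM_A$ is the polynomial hull of an orbit of a
compact linear group, and every such hull arises in this way.

For tori, the answer is due to Arens and Singer \cite{AS}: $\cM_A$ consists
of the homomorphisms of a semigroup of characters to the closed unit disc.
Gichev \cite{G1} treated bi-invariant algebras on $G$, that is, the space
$M=G\times G/G$. In this case $\cM_A$ is a semigroup, and his main
structure theorems \cite[Theorems 10 and 15]{G1} give the Cartan
decomposition
\begin{equation}\label{kak}
\cM_A=G\,\wh T\,G,
\end{equation}
where $\wh T$ is the hull of a maximal torus. Thus the problem reduces to
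the abelian one.

The problem for other homogeneous spaces is posed in \cite{G3}. The natural
class to consider is that of {\it commutative} spaces, for which $C(M)$ is
multiplicity free. It contains $G\times G/G$ and all compact symmetric
spaces. For commutative $M$, Gichev \cite{G1,G2} found a criterion of
antisymmetry and showed that $\cM_A$ is fibred over a homogeneous space, the
fibre being the maximal ideal space of an antisymmetric algebra. The fibre
itself was not determined. Kane \cite{Ka} described $\cM_A$ for the spheres
$\mathrm U(n)/\mathrm U(n-1)$. Hulls of some other special orbits are found
in \cite{KZ,G3}, and polynomially convex orbits are characterized in
\cite{GL}.

We prove that, for every invariant algebra on every commutative space,
\begin{equation}\label{main}
\cM_A=\bigcup_{p\in M,\ \dim Tp\,\le\,\rank M}G\cdot\wh{Tp}.
\end{equation}
The hulls $\wh{Tp}$ are given explicitly by the Arens--Singer theorem, and
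for $M=G\times G/G$ formula \eqref{main} becomes \eqref{kak}. It follows that
any point of $\cM_A$ is joined with $M$ by at most $\rank M$ commuting one
parameter semigroups, and that the polynomial hull of a commutative orbit is
filled with analytic discs. We also prove the converse: for connected $G$, if
torus orbits suffice for all algebras on $\bbT\times M$, then $M$ is
commutative. We do not offer a substitute for \eqref{main} on noncommutative
spaces.

A different description was suggested in \cite{G1}, after Theorem 18. Let $B$
be the bi-invariant algebra on $G$ generated by an antisymmetric algebra $A$
on a commutative space. The semigroup $\cM_B$ acts on $\cM_A$, and the
question is whether $\cM_A$ is the orbit of a point of $M$. The answer is
negative in general. It is governed by the wavefront property of
Sakellaridis and Venkatesh \cite{SV}; in particular, it is positive for
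symmetric spaces.

The method of \cite{G1} relies on the multiplication in $\cM_A$, which is
not available here. We use instead the sets where a highest weight function
attains its maximal modulus. They turn out to be commutative orbits of Levi
subgroups, and this allows an induction. The tools are the local structure
theorem of Brion, Luna, and Vust \cite{BLV}, in the form given by Knop
\cite{Kn2}, a version of Siciak's homogeneous extremal function, and the
convexity argument of Kempf and Ness \cite{KN}. The local structure theorem
also underlies the polar decomposition of real spherical spaces in
\cite{KKSS}, which does not concern hulls.

Section~1 fixes the notation and recalls the abelian case. The maximum sets
are studied in Section~2, and Section~3 provides the inductive step.

Section~4 contains the main result \eqref{main} and its consequences for the
analytic structure. The converse is proved in Section~5.

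In Section~6, we settle the question on the action of $\cM_B$ and give an
explicit counterexample.

Section~7 is devoted to the Hilbert--Mumford criterion in Banach spaces,
which was proved in \cite[Theorem 19]{G1} for commutative orbits. We remove
this assumption and find the exact length of the chain.

\section{Preliminaries}

Let $o$ be the base point of $M=G/K$, and $T$ a maximal torus in the identity
component $G^0$. We write $\|\cdot\|$ for the sup-norm and $\|\cdot\|_2$ for
the $L^2$-norm with respect to the invariant probability measure. The
$G$-finite functions form the algebra $\bbC[X]$ of regular functions on the
affine variety $X=G^\bbC/K^\bbC=G\exp(i\frg)o$. The subalgebra
$A_\fin=A\cap\bbC[X]$ is dense in $A$. Every invariant subspace of $\bbC[X]$
is the $G$-finite part of its closure. We call $A$ {\it finitely generated}
if $A_\fin$ is.

The group $G^\bbC$ acts on the set $Y$ of unital homomorphisms
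$A_\fin\to\bbC$, and $\cM_A\subseteq Y$ is the set of bounded ones. We write
$f(\vf)$ for $\vf(f)$, and often $x$ for the evaluation $\ev_x$ at $x\in X$.
The {\it hull} of a closed set $E\subseteq M$ is
\[
\wh E=\{\vf\in\cM_A:\ |f(\vf)|\le\max\nolimits_E|f|\ \text{ for all }f\in A\}.
\]
It is the maximal ideal space of the closure of $A|_E$, and consists of the
points having a representing measure on $E$. Each $\vf\in\cM_A$ has a {\it
Jensen measure} $m$, that is, a representing measure such that
$\log|f(\vf)|\le\int\log|f|\,dm$ for all $f\in A$ (see \cite[Ch.~2]{Gam}).

A function $f$ has {\it weight} $\mu\in\frt^*$ if
$f(\exp(\xi)p)=e^{i\mu(\xi)}f(p)$ for $\xi\in\frt$ and $p \in M$. A vector $v$ has weight
$\mu$ if $\exp(\xi)v=e^{i\mu(\xi)}v$. In both cases $e^{i\tau\xi}$ acts by the
factor $e^{-\tau\mu(\xi)}$.

For connected $G$, fix a Borel subgroup $\mathsf B\supseteq T^\bbC$ with
unipotent radical $\mathsf U$. Its nonzero eigenfunctions in $\bbC[X]$ are the
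{\it highest weight functions}; the weights are ordered accordingly. The
weights of these functions form a semigroup $\Lambda^+$. The rank of the
lattice $\Lambda$ generated by $\Lambda^+$ is denoted by $\rank M$. If $M$ is
commutative, then $\la\in\Lambda^+$ determines the highest weight function
$f_\la$ up to a factor, and we denote by $V_\la$ the irreducible space
containing it. A weight is {\it central} if it vanishes on the Lie algebra of
the commutator subgroup $G'$. For disconnected $G$, we put
$\rank M=\rank G^0o$.

Let $V\subset C(M)$ be an irreducible invariant subspace, equipped with the
$L^2$-norm. The evaluations at points of $M$ have norm $\sqrt{\dim V}$ in
$V^*$. Let $|\vf|_V$ be the norm of $\vf$ in $V^*$ divided by
$\sqrt{\dim V}$. By Schur's orthogonality relations,
\begin{equation}\label{schur}
\int_G|f(g\vf)|^2\,dg=\|f\|_2^2\,|\vf|_V^2,\qquad f\in V.
\end{equation}

\begin{lemma}\label{crit}
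A point $\vf\in Y$ belongs to $\cM_A$ if and only if $|\vf|_V\le1$ for all
irreducible $V\subseteq A$. For connected $G$, this is also equivalent to
$|f(g\vf)|\le\|f\|$ for all $g\in G$ and all highest weight functions
$f\in A$.
\end{lemma}
\begin{proof}
Both conditions are necessary, since a point of $\cM_A$ is an average of
evaluations. Each of them implies $|\vf|_V\le\sqrt{\dim V}$; for the second,
use \eqref{schur} and $\|f\|\le\sqrt{\dim V}\|f\|_2$. Decomposing a finite
dimensional invariant subspace $E\subseteq A$ into an orthogonal sum of
irreducible ones, we get $|f(\vf)|\le\dim E\cdot\|f\|$ for $f\in E$. Apply
this to $f^n$ and to the span $E^n$ of $n$-fold products. Since $\dim E^n$
grows polynomially, $|f(\vf)|\le\|f\|$.
\end{proof}

For $p\in M$, let $S_p$ be the set of $\mu$ such that some $f\in A$ of weight
$\mu$ does not vanish at $p$. It is a semigroup containing $0$, and
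$\rank S_p\le\dim Tp$, where the rank of a semigroup is the dimension of its
span. By the Arens--Singer theorem (\cite{AS}, \cite[Theorem 3]{G1}),
$\wh{Tp}$ consists of the functionals given by
\begin{equation}\label{torus}
f(\vf)=s(\mu)f(p)\qquad\text{for $f\in A$ of weight $\mu$},
\end{equation}
where $s:S_p\to\ov\bbD$ is a homomorphism to the multiplicative semigroup of
the closed disc with $s(0)=1$. (The right side is zero for $\mu\notin S_p$.)
From $P=\{\mu:s(\mu)\ne0\}$, the homomorphism $s$ extends to a homomorphism
of the weight lattice to $\bbC^*$. Hence there are $\theta,\xi_0\in\frt$ such
that
\begin{equation}\label{polar}
s(\mu)=e^{i\mu(\theta)-\mu(\xi_0)},\qquad\mu\in P.
\end{equation}

A subsemigroup $P\ni0$ of a semigroup $S$ is a {\it face} if $\mu,\nu\in S$
and $\mu+\nu\in P$ imply $\mu,\nu\in P$. The set $P$ above is a face. The next
lemma is essentially contained in \cite[Section 7]{G1}.

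\begin{lemma}\label{face}
Let $P$ be a face of a semigroup of weights $S$. There are
$\xi_1,\dots,\xi_n\in\frt$, where $0\le n\le\rank S-\rank P$, such that for
$S_1=S$ and $S_{k+1}=S_k\cap\xi_k^\bot$ we have $\xi_k\ge0$ on $S_k$ and
$S_{n+1}=P$. If $S$ is finitely generated, then $P=S\cap\xi^\bot$ for a
single $\xi$ taking nonnegative integer values on $S$.
\end{lemma}
\begin{proof}
Suppose $S_k\ne P$ and pick $\mu\in S_k\setminus P$. If the convex cone
generated by $S_k-P$ were the whole span of $S_k$, then $-l\mu=\nu-\pi$ for
some integer $l>0$, $\nu\in S_k$, and $\pi\in P$. This is impossible since $P$
is a face. Hence some $\xi_k$ is nonnegative on $S_k-P$ and not identically
zero on $S_k$. It vanishes on $P$, and $\rank S_{k+1}<\rank S_k$.

If $S$ is finitely generated, then $\xi_1+\varepsilon\xi_2+\dots+
\varepsilon^{n-1}\xi_n$, with small $\varepsilon>0$, vanishes on the
generators lying in $P$ and is positive on the others. These finitely many
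rational conditions have an integer solution.
\end{proof}

\section{Maximum sets of highest weight functions}

In Sections 2 and 3, $G$ is connected and $M$ is commutative. Let $Z$ be the
identity component of the group $N_G(K)/K$ of all transformations of $M$
commuting with $G$. By Schur's lemma, $Z$ acts on each $V_\la$ by scalars of
modulus one.

Let $f_1,\dots,f_m$ be highest weight functions of weights
$\la_1,\dots,\la_m$, and let $a_1,\dots,a_m$ be positive real numbers. Set
\[
u=\prod|f_j|^{a_j},\qquad\la=\sum a_j\la_j,\qquad
N=\{p\in M:\ u(p)=\max\nolimits_Mu\}.
\]
Let $L\supseteq T$ be the centralizer of $\la$ in $G$; it is connected. We
call $N$ a {\it maximum set}, and say that it is {\it proper} if $\la$ is not
central. In that case $\dim L'<\dim G'$.

\begin{proposition}\label{levi}
The set $N$ is a single $L$-orbit and a commutative homogeneous space of
$L$. Moreover, $\rank N\le\rank M$ and $ZN=N$. If all $f_j$ belong to $A$,
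$\vf\in\cM_A$, and $u(\vf)=\max_Mu$, then $\vf\in\wh N$.
\end{proposition}
\begin{proof}
Let $\mathsf P=L^\bbC\mathsf R\supseteq\mathsf B$ be the parabolic subgroup
with Levi factor $L^\bbC$, unipotent radical $\mathsf R$, and Lie algebra
$\frp$. A root orthogonal to $\la$ is orthogonal to all the dominant weights
$\la_j$. So each $f_j$ is an eigenfunction of $\mathsf P$, and $u$ and $N$ are
invariant under $L$ and $Z$.

Put $f=f_1\cdots f_m$ and $X_0=\{x\in X:f(x)\ne0\}$. Following \cite{Kn2},
define a regular $\mathsf P$-equivariant map $\Phi:X_0\to(\frg^\bbC)^*$ by
\[
\Phi(x)(\xi)=\sum_ja_j\,\frac{d}{d\tau}\Big|_{\tau=0}\log f_j(\exp(\tau\xi)x).
\]
Extend $\la$ by zero to the root spaces. Then $\Phi(x)\in i\la+\frp^\bot$.
Since $\la$ is not orthogonal to any root of $\mathsf R$, the orbit map
$n\mapsto\Ad^*(n)i\la$ is an isomorphism of varieties
$\mathsf R\to i\la+\frp^\bot$. Write $\Phi(x)=\Ad^*(n(x))i\la$ and put
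$\rho(x)=n(x)^{-1}x$. The map $\rho:X_0\to X_0$ is regular,
$\mathsf R$-invariant, and $L^\bbC$-equivariant.

Let $p\in N$. Since $u|_M$ is maximal at $p$, the functional $\Phi(p)$ is
purely imaginary on $\frg$. So is $\Phi(p)-i\la$. The latter vanishes on
$\frp$, hence on $\frp+\ov\frp=\frg^\bbC$. Therefore $\rho(p)=p$.

Now let $h\in\bbC[X]|_N$ be a highest weight function for $L$, of weight
$\mu$. By complete reducibility, $h$ is the restriction of an eigenfunction
$\wtd h\in\bbC[X]$ of $\mathsf B\cap L^\bbC$ of the same weight. Then
$\wtd h\circ\rho$ is an eigenfunction of $\mathsf B$ on $X_0$ that equals $h$
on $N$. For large $k$, the product $f^k\cdot(\wtd h\circ\rho)$ is a highest
weight function in $\bbC[X]$. Hence $\mu\in\Lambda$, and, since $M$ is
commutative, $\mu$ determines $h$ up to a factor.

Thus $\bbC[X]|_N$ is a multiplicity free $L$-module. It is dense in $C(N)$,
so the same holds for $C(N)$. In particular, the $L$-invariant continuous
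functions on $N$ are constant, and $N$ is a single orbit. We have also shown
that its highest weights lie in $\Lambda$.

Finally, a Jensen measure $m$ of $\vf$ satisfies
$\log u(\vf)\le\int\log u\,dm$. If $u(\vf)=\max_Mu$, then $m$ is concentrated
on $N$.
\end{proof}

\section{Graded algebras}

We call $A$ {\it graded} if it is finitely generated and some central circle
in $G$ defines a grading $A_\fin=\bigoplus_{n\ge0}A_n$ with $A_0=\bbC$.

Any finitely generated algebra $A$ gives rise to a graded one. Let $E\ni1$ be
a finite dimensional invariant generating subspace, and let $t$ be the
coordinate on $\bbT$. The space $\wtd M=\bbT\times M$ is commutative for
$\wtd G=\bbT\times G$, and the algebra $\wtd A$ generated by $tE$ is graded.
A point $\vf\in\cM_A$ defines the point $\wtd\vf\in\cM_{\wtd A}$ by
\begin{equation}\label{homog}
(t^nh)(\wtd\vf)=h(\vf),\qquad h\in E^n.
\end{equation}

Let $A\neq\bbC$ be graded. Then $Y$ is an irreducible affine variety with an
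action of the central subgroup $\bbC^*\subseteq G^\bbC$. The algebra
$A_\fin^{\mathsf U}$ is finitely generated by the Hadziev--Grosshans theorem
\cite{Gr}. Let $f_1,\dots,f_m$ be highest weight functions generating it, of
weights $\la_j$ and degrees $d_j>0$. By commutativity, each highest weight
function in $A$ is a multiple of a monomial in the $f_j$.

For a nonempty set $J\subseteq\{1,\dots,m\}$, let $\Delta_J$ be the simplex of
vectors $a\ge0$ supported in $J$ with $\sum a_jd_j=1$. With $0^0=1$, put
\[
u_a=\prod|f_j|^{a_j},\qquad c(a)=\max_Mu_a,\qquad
\Psi_J(y)=\max_{a\in\Delta_J,\ g\in G}\frac{u_a(gy)}{c(a)},\quad y\in Y.
\]
We omit $J$ if $J=\{1,\dots,m\}$.

\begin{lemma}\label{dense}
The maximum defining $\Psi_J$ is attained, $\Psi_J$ is continuous on $Y$, and
$\cM_A=\{y:\Psi(y)\le1\}$. The set $\cM_A\cap\ev X$ is dense in $\cM_A$.
\end{lemma}
\begin{proof}
The function $u_a(y)$ is upper semicontinuous in $(a,y)$, so $c$ is upper
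semicontinuous. On the other hand, $c$ is the supremum of the continuous
functions $a\mapsto u_a(p)$, where $p$ runs over the dense subset of $M$ on
which no $f_j$ vanishes. Hence $c$ is positive and continuous. It follows that
the maximum is attained and $\Psi_J$ is upper semicontinuous. Being a supremum
of continuous functions of $y$, it is continuous.

Any $a$ is a limit of rational points of the simplex with the same support. So
$\Psi(y)\le1$ means that $|f(gy)|\le\|f\|$ for all monomials $f$ and all
$g\in G$. By Lemma~\ref{crit}, this is equivalent to $y\in\cM_A$.

The morphism $\ev:X\to Y$ is dominant, so any $\vf\in\cM_A$ is a limit of
points $x_k\in\ev X$. We have $\Psi(\zeta y)=|\zeta|\Psi(y)$ for
$\zeta\in\bbC^*$. Therefore the points $\max(1,\Psi(x_k))^{-1}x_k$ lie in
$\cM_A\cap\ev X$ and tend to $\vf$.
\end{proof}

\begin{proposition}\label{step}
Suppose that $A$ is graded and $G'$ acts on $M$ nontrivially. If $x\in X$ and
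$\ev_x\in\cM_A$, then $\ev_{gx}\in\wh N$ for some $g\in G$ and some proper
maximum set $N$.
\end{proposition}
\begin{proof}
Proper maximum sets exist, since $\Lambda^+$ contains a noncentral weight. Let
$J$ be the set of $j$ such that $\la_j$ is not central. If $J$ is empty, then
all functions in $A$ are $G'$-invariant. As $G=G'T$, any $T$-orbit meets every
$G'$-orbit, and $\wh N=\cM_A$ for each maximum set $N$. So we assume
$J\ne\emptyset$. We may also assume that $x=\exp(i\xi)o$ with $\xi\in\frg$.

The vector $\eta=\int_K\Ad(k)\xi\,dk$ commutes with $K$. Hence
$z_w(go)=g\exp(w\eta)o$, where $w\in\bbC$ and $g\in G^\bbC$, defines
automorphisms of $X$ commuting with $G^\bbC$. For real $w$ they belong to $Z$.
There are real numbers $\delta(\la)$ such that
$f\circ z_w=e^{iw\delta(\la)}f$ for $f\in V_\la$.

Let $\pi$ be the unitary representation in $V_\la^*$, with the norm
$|\cdot|_{V_\la}$, and let $e=\ev_o$. This is a $K$-fixed unit vector, so
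$\scal{\pi(\xi)e}{e}=\scal{\pi(\eta)e}{e}=i\delta(\la)$. Jensen's inequality
for the Hermitian operator $H=i\pi(\xi)$ gives
\begin{equation}\label{lower}
|x|_{V_\la}=|e^He|\ge\scal{e^He}{e}\ge e^{-\delta(\la)},
\end{equation}
with equality if $\la$ is central. By Lemma~\ref{crit}, $\delta(\la)\ge0$
whenever $V_\la\subseteq A$.

Put $x_\tau=z_{-i\tau}x$ for $0\le\tau\le1$, so that
$f(x_\tau)=e^{\tau\delta(\la)}f(x)$ for $f\in V_\la$. By \eqref{lower},
$|x_1|_{V_\la}\ge1$ for all $\la$, with equality for central $\la$. Applying
\eqref{schur} to $f_j^n$ and letting $n\to\infty$, we obtain
$\max_g|f_j(gx_1)|\ge\|f_j\|$. Thus $\Psi_J(x_1)\ge1\ge\Psi_J(x_0)$, and
$\Psi_J(x_\tau)=1$ for some $\tau\in[0,1]$.

If $j\notin J$, then $|f_j|$ is constant on $G$-orbits and
$|f_j(x_\tau)|\le|f_j(x_1)|=\|f_j\|$. Together with $\Psi_J(x_\tau)=1$, this
yields $\Psi(x_\tau)\le1$, that is, $x_\tau\in\cM_A$. Choose $a\in\Delta_J$
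and $g\in G$ with $u_a(gx_\tau)=c(a)$. The weight $\sum a_j\la_j$ is not
central, so the maximum set $N$ of $u_a$ is proper. By
Proposition~\ref{levi}, $gx_\tau\in\wh N$.

It remains to return to $x$. For $h\in A_\fin$, the function
$w\mapsto h(z_wgx_\tau)$ is a finite linear combination of exponents
$e^{iw\delta}$ with $\delta\ge0$. For real $w$, its modulus does not exceed
$\max_N|h\circ z_w|=\max_N|h|$. By the Phragm\'en--Lindel\"of principle, the
same bound holds at $w=i\tau$. Hence $gx\in\wh N$.
\end{proof}

\section{Cartan decomposition and analytic structure}

\begin{theorem}[\rm Cartan decomposition]\label{cartan}
Let $M$ be a commutative homogeneous space of a compact Lie group $G$, and let
$A$ be an invariant algebra on $M$. For each $\vf\in\cM_A$, there exist
$g\in G$ and $p\in M$ such that $g\vf\in\wh{Tp}$ and $\dim Tp\le\rank M$.
Thus $g\vf$ has the form \eqref{torus}.
\end{theorem}
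\begin{proof}
Suppose first that $G$ is connected. Consider the closed set
\[
F(M)=\{p\in M:\ \dim Tp\le\rank M,\ Zp\subseteq Tp\},
\]
and let $\cT_A$ be the union of the sets $G\cdot\wh{Tp}$ over $p\in F(M)$. We
prove that $\cT_A=\cM_A$ by induction on $\dim G'$.

For each $f\in A$, the inequality
\begin{equation}\label{closed}
|f(g\vf)|\le\max\nolimits_{Tp}|f|
\end{equation}
defines a closed subset of the compact space $\cM_A\times G\times F(M)$. Hence
$\cT_A$ is closed. By the finite intersection property, it is also enough to
prove the assertion for finitely generated algebras: any finite subset of
$A_\fin$ lies in a finitely generated invariant subalgebra.

If $G'$ acts trivially, then $M=Tp$ and $\dim M=\rank M$, so there is nothing
to prove. Assume that it does not, and let $N$ be a proper maximum set. The
group $Z$ acts on $N$ by transformations commuting with $L$, and
$\rank N\le\rank M$. Hence $F(N)\subseteq F(M)$. By Proposition~\ref{levi}, the
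induction hypothesis applies to the closure of $A|_N$ and gives
$\wh N\subseteq\cT_A$.

If $A$ is graded, then $\cT_A\supseteq\cM_A\cap\ev X$ by
Proposition~\ref{step}, and $\cT_A=\cM_A$ by Lemma~\ref{dense}. If $A$ is only
finitely generated, we apply this to $\wtd A$, noting that $\wtd G'=G'$ and
$F(\wtd M)\subseteq\bbT\times F(M)$. We find $g\in G$ and $p\in F(M)$ such that
$g\wtd\vf$ lies in the hull of $\bbT\times Tp$. By \eqref{homog},
$g\vf\in\wh{Tp}$. This completes the induction.

Now let $G$ be arbitrary, and put $M_0=G^0o$. By Frobenius reciprocity, the
multiplicities of $G^0$ in $C(M)$, hence in $C(M_0)$, do not exceed
$|G/G^0|$. If $h_1,h_2$ were linearly independent highest weight functions on
$M_0$ of the same weight, then the functions $h_1^jh_2^{n-j}$, $0\le j\le n$,
would be independent for all $n$. So $M_0$ is commutative for $G^0$, and it
suffices to show that a translate of $\vf$ lies in $\wh{M_0}$.

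For each component of $M$, take the ideal of functions in $A_\fin$ vanishing
on it. The product of these ideals is zero, so $\vf$ annihilates one of them.
After a translation, $\vf$ is a homomorphism on $A_\fin|_{M_0}$.

Let $V\subseteq A$ be irreducible. Then $\dim V^K=1$, while every nonzero
$G^0K$-submodule of $C(M_0)$ contains a nonzero $K$-fixed function. Hence
$V_0=V|_{M_0}$ is irreducible under $G^0K$. As $C(M_0)$ is multiplicity free,
all irreducible subspaces of $A_\fin|_{M_0}$ are of this form. The space
$V_0^*\subseteq V^*$ contains $\vf$ and $\ev_o$, and its invariant norm is
unique up to a factor. Therefore $|\vf|_{V_0}=|\vf|_V\le1$. By
Lemma~\ref{crit}, $\vf\in\wh{M_0}$.
\end{proof}

For $M=G\times G/G$, the orbits of $T\times T$ of dimension at most
$\rank M=\dim T$ are the cosets $Tn$ with $n\in N_G(T)$. So
Theorem~\ref{cartan} contains \eqref{kak}.

If $\xi\in\frg$ and $e^{i\tau\xi}\psi\in\cM_A$ for all $\tau\ge0$, we call this
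curve a {\it ray} starting at $\psi$, with {\it generator} $\xi$. It extends
to an analytic halfplane in $\cM_A$. Expanding $f\in A_\fin$ in eigenfunctions
of $\xi$, we see that a ray has a limit as $\tau\to\infty$, its {\it endpoint}.

\begin{corollary}
If $M$ is commutative, then every $\vf\in\cM_A$ is joined with $M$ by a chain
of at most $\rank M$ rays with commuting generators. The first ray starts at a
point of $M$, each subsequent ray starts at the endpoint of the previous one,
and $\vf$ lies on the last ray or is its endpoint.
\end{corollary}
\begin{proof}
After a translation, $\vf$ is given by \eqref{torus} and \eqref{polar} with
$\rank S_p\le\rank M$. Replacing $p$ by $\exp(\theta)p$, we may assume
$\theta=0$. Apply Lemma~\ref{face} to $P\subseteq S_p$, and let
$\psi_k\in\wh{Tp}$ correspond to the characteristic function of $S_k$. Then
$\psi_1=p$, and $e^{i\tau\xi_k}\psi_k$ is a ray with endpoint $\psi_{k+1}$.
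Finally, $\xi_0\ge0$ on $P$ and $\vf=e^{i\xi_0}\psi_{n+1}$. This last ray is
needed only if $\rank P>0$.
\end{proof}

\begin{corollary}
Let $G\subset\mathrm{GL}(n,\bbC)$ be a compact group and $Gv$ a commutative
orbit. A point $w$ belongs to the polynomial hull of $Gv$ if and only if
$w=\gamma(0)$ for a bounded holomorphic map $\gamma:\bbD\to\bbC^n$ that
extends continuously to $\ov\bbD\setminus\{-1\}$ and sends
$\bbT\setminus\{-1\}$ to $Gv$.
\end{corollary}
\begin{proof}
Sufficiency follows from the maximum principle. Conversely, we may assume
that $w=\sum s(\mu)p_\mu$, where $p=\sum p_\mu\in Gv$ is the decomposition
into nonzero weight vectors and $\theta=0$ in \eqref{polar}. The semigroup
$S_p$ is finitely generated. Take $\xi$ from the last assertion of
Lemma~\ref{face}. Adding a large multiple of $\xi$ to $\xi_0$, we get
$\xi_0\ge0$ on $S_p$. The required map is
\[
\gamma(\zeta)=\sum_\mu\zeta^{\mu(\xi)}
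\exp\Big(-\mu(\xi_0)\frac{1-\zeta}{1+\zeta}\Big)p_\mu ,
\]
since $\gamma(e^{i\alpha})=\exp(\alpha\xi+\tan(\alpha/2)\xi_0)p$.
\end{proof}

\section{Noncommutative spaces}

\begin{theorem}\label{conv}
Let $G$ be connected. Then $M$ is commutative if and only if, for every
invariant algebra $A$ on $\bbT\times M$, each point of $\cM_A$ lies in the hull
of an orbit of a torus in $\bbT\times G$. It is enough to test finitely
generated algebras.
\end{theorem}
\begin{proof}
One implication is Theorem~\ref{cartan}. Let $M$ be noncommutative, and let
$h_1,h_2$ be linearly independent highest weight functions of the same weight.
The functions $f_1=h_1^2$ and $f_2=h_1h_2$ have a common weight $\la$, and
\begin{equation}\label{zero}
f_1(p)=0\quad\Longrightarrow\quad f_2(p)=0.
\end{equation}
There are an irreducible unitary $G$-module $W$, a unit vector $v\in W$ of the
highest weight $\la$, and equivariant maps $\Phi_1,\Phi_2:M\to W$ such that
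$f_j(p)=\scal{\Phi_j(p)}{v}$. Put
\begin{align*}
O&=\{(t\Phi_1(p),t\Phi_2(p)):\ t\in\bbT,\ p\in M\}\subset W\oplus W,\\
C&=\{(tf_1(p),tf_2(p)):\ t\in\bbT,\ p\in M\}\subset\bbC^2.
\end{align*}
Let $A$ be generated by the coordinates on the orbit $O$. Then $\cM_A$ is the
polynomial hull $\wh O$.

Choose $\xi\in\frt$ with $\mu(\xi)>\la(\xi)$ for all other weights $\mu$ of
$W$. The generator $(-\la(\xi),\xi)$ defines a ray starting at any point of
$O$. Its endpoint is the orthogonal projection of this point to
$\bbC v\oplus\bbC v$. Hence $(c_1v,c_2v)\in\wh O$ for all $(c_1,c_2)\in C$, and
therefore for all $(c_1,c_2)\in\wh C$.

We claim that $(0,\varepsilon)\in\wh C$ for some $\varepsilon>0$. By real
analyticity, there is a compact arc $\Gamma\subset M$ on which $h_1$ has no
zeros and $h=h_2/h_1=f_2/f_1$ is not constant. The continuum $h(\Gamma)$ has
logarithmic capacity $\kappa>0$, and each monic polynomial of degree $n$ has
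sup-norm at least $\kappa^n$ on it (see \cite[Ch.~5]{Ra}). Put
$\varepsilon=\kappa\min_\Gamma|f_1|$. If $Q$ is a homogeneous polynomial of
degree $n$ on $\bbC^2$, then $Q(0,1)$ is the coefficient of $\zeta^n$ in
$Q(1,\zeta)$. Hence
\[
|Q(0,\varepsilon)|\le\min_\Gamma|f_1|^n\cdot\max_\Gamma|Q(1,h)|\le\max_C|Q|.
\]
The hull of a circled set is determined by homogeneous polynomials, so the
claim follows. Thus $\vf=(0,\varepsilon v)\in\wh O$.

Suppose that $\vf\in\wh{T_1q}$, where $T_1$ is a maximal torus of
$\bbT\times G$ and $q=(q_1,q_2)\in O$. By \eqref{torus} and \eqref{polar},
$\vf=(b\Pi q_1,b\Pi q_2)$, where $b\in T_1^\bbC$ and $\Pi$ is the orthogonal
projection to a sum of weight spaces of $T_1$ in $W$. So $\Pi q_1=0$ and
$\Pi q_2=v'$, where $v'=\varepsilon b^{-1}v$. Consequently,
\[
\scal{q_1}{v'}=0,\qquad\scal{q_2}{v'}=|v'|^2\ne0.
\]
Since $v$ is a highest weight vector, $G^\bbC v\subseteq\bbC^*Gv$, and $v'$ is
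a multiple of $gv$ for some $g\in G$. Writing $q_j=t\Phi_j(p)$, we get
$f_1(g^{-1}p)=0\ne f_2(g^{-1}p)$. This contradicts \eqref{zero}.
\end{proof}

The factor $\bbT$ cannot be omitted. If $N_G(K)/K$ is finite, then all
invariant algebras on $M$ are closed under conjugation \cite{La,GL}, so that
$\cM_A=\ev M$. This applies, for instance, to the noncommutative space
$\mathrm{SU}(3)/T$.

\section{Action of the semigroup}

In this section, $G$ is connected and $M$ is commutative. Let $B$ be the
closed subalgebra of $C(G)$ generated by the functions $g\mapsto f(gp)$, where
$f\in A$ and $p\in M$. It is bi-invariant. For $\sigma\in\cM_B$, define
$\sigma p\in\cM_A$ by applying $\sigma$ to these functions. The set $\cM_Bo$ is
compact and $G$-invariant, and the question of \cite{G1} is whether it
coincides with $\cM_A$.

Let $\nu$ be a $G^\bbC$-invariant $\bbQ$-valued valuation of $\bbC(X)$, trivial
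on $\bbC$. It is constant on each $V_\la\setminus\{0\}$, and
$\ell_\nu(\la)=\nu(f_\la)$ extends to a linear functional on $\Lambda$. The
space $M$ is {\it wavefront} if each $\ell_\nu$ has the form
$\la\mapsto\la(\xi)$, where $\xi\in\frt$ is antidominant, i.e., nonpositive on
the positive roots. Symmetric spaces are wavefront \cite{SV}. If $M$ is
wavefront, then so is $\bbT\times M$, as one sees by restricting valuations to
$\bbC(X)$.

We need Sumihiro's lemma \cite[Lemma 1.4]{Kn1}: for any $\bbQ$-valued valuation
$\nu$ of $\bbC(X)$, there is an invariant valuation $\bar\nu$ such that
$\bar\nu(f)=\min_{g\in G^\bbC}\nu(f\circ g)$ for $f\in\bbC[X]$.

\begin{theorem}\label{wave}
If $M$ is wavefront, then $\cM_A=\cM_Bo$ for every invariant algebra $A$ on
$M$. If $M$ is not wavefront, then this equality fails for some finitely
generated antisymmetric invariant algebra on $\bbT\times M$.
\end{theorem}
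\begin{proof}
Let $M$ be wavefront and $\vf\in\cM_A$. We need a probability measure $m$ on
$G$ that is multiplicative on $B$ and satisfies $f(\vf)=\int f(go)\,dm(g)$ for
$f\in A$. By weak compactness, we may assume that $A$ is finitely generated.
We may further replace $A$ by $\wtd A$. Indeed, a measure that serves for
$\wtd\vf$ is concentrated on $\{1\}\times G$, because $t(\wtd\vf)=1$. It then
serves for $\vf$, since for each $h\in B_\fin$ the function $t^nh$ lies in the
bi-invariant algebra generated by $\wtd A$ if $n$ is large. So let $A$ be
graded. By Lemma~\ref{dense}, we may assume $\vf=\ev_x$ with $x\in X$.

Let $A^+\supseteq A$ be the algebra of all $f\in C(M)$ such that
$g\mapsto f(go)$ belongs to $B$. By \cite[Proposition 5]{G1}, the restriction
map $\cM_B\to\cM_{A^+}$ is surjective. Thus it suffices to show that
$\ev_x\in\cM_{A^+}$. By Lemma~\ref{crit}, this will follow if each highest
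weight function $f_\la\in A^+$ has a power in $A$.

The module $V_\la$ occurs in a tensor product of modules
$V_{\la_j}\subseteq A$. Hence $\kappa-\la$ is a sum of positive roots, where
$\kappa=\sum\la_j$ and $f_\kappa\in A$. If an invariant valuation $\nu$ is
nonnegative on $A_\fin$, then the wavefront property gives
$\ell_\nu(\la)\ge\ell_\nu(\kappa)\ge0$. By Sumihiro's lemma, every discrete
valuation that is nonnegative on $A_\fin$ is nonnegative on $V_\la$. Therefore
the algebra $R=A_\fin[V_\la]$ is finite over $A_\fin$.

Then $R^{\mathsf U}$ is finite over $A_\fin^{\mathsf U}$, by the transfer
principle $R^{\mathsf U}\cong(R\otimes\bbC[G^\bbC/\mathsf U])^{G^\bbC}$ (see
\cite{Gr}). Taking a weight component of an integral equation, we get
$f_\la^n+c_1f_\la^{n-1}+\dots+c_n=0$, where $c_k\in A_\fin^{\mathsf U}$ has
weight $k\la$. Some $c_k$ is nonzero, and it is a multiple of $f_\la^k$. This
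proves the first assertion.

Now let $\nu$ be an invariant valuation such that $\ell=\ell_\nu$ does not come
from an antidominant vector; in particular, $\ell\ne0$. If
$V_{\la^*}=\ov{V_\la}$, then $1\in V_\la V_{\la^*}$, so
$\ell(\la)+\ell(\la^*)\le0$. Hence $\ell$ is negative at some point of
$\Lambda^+$. Adding multiples of this point to other weights and rescaling
$\nu$, we find $\la_1,\dots,\la_m\in\Lambda^+$ which span
$\Lambda\otimes\bbR$ and are such that the numbers $n_j=-\ell(\la_j)$ are
positive integers.

Let $A$ be generated by $t$ and the spaces $t^{n_j}V_{\la_j}$. It is graded,
hence antisymmetric. The valuation
$\wtd\nu(\sum t^nh_n)=\min_n(n+\nu(h_n))$ is nonnegative on $A_\fin$. The prime
ideal $\{\wtd\nu>0\}$ contains $t$ and none of the functions
$t^{n_j}f_{\la_j}$. By the Nullstellensatz, some $y\in Y$ annihilates $t$ and
none of these functions. Multiplying $y$ by a small element of $\bbC^*$, we
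may assume that $y\in\cM_A$.

Suppose that $y\in\cM_B\,(1,o)$. Apply \eqref{kak} to $B$. A translate of $y$
then has the form \eqref{torus}, where $s$ is now a homomorphism defined on
the semigroup $\Omega$ of {\it all} weights of $\bbT\times T$ in $A$. This
semigroup is finitely generated. By Lemma~\ref{face}, the set $\{s\ne0\}$ is
cut out by a functional $(b,\xi)\in\bbR\oplus\frt$ that is nonnegative on
$\Omega$. Since $t(y)=0$, we have $b>0$. Since $y$ is nonzero on
$t^{n_j}V_{\la_j}$, the minimum of $(b,\xi)$ over the weights of this space is
zero. This minimum equals $bn_j+\la_j(\xi^-)$, where $\xi^-$ is the
antidominant conjugate of $\xi$ under the Weyl group. Thus
$\ell(\la_j)=\la_j(\xi^-/b)$ for all $j$, contrary to the choice of $\nu$.
\end{proof}

The following counterexample can be checked directly. It satisfies the
standing assumption of \cite[Section 9]{G1} that $Z$ is contained in $G$.

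\begin{example}\rm
Let $G=\bbT\times\mathrm{SO}(5)$ act in
$\bbC\oplus\bbC^5\oplus\bigwedge^2\bbC^5$ by $(t,\,tg,\,t^3\bigwedge^2g)$. Put
\[
v=(1,e_5,\omega),\qquad\omega=e_1\wedge e_2+e_3\wedge e_4.
\]
The orbit $M=Gv\cong\bbT\times\mathrm{SO}(5)/\mathrm U(2)$ is commutative
\cite{Kr}, and the closure $A$ of the polynomials on it is antisymmetric. The
group $\mathrm{SO}(4)$ fixes $e_5$ and acts as $\mathrm{SO}(3)$ on the
self-dual forms, which include $\omega$. Choose a one parameter subgroup
$g_\alpha$ rotating them through the angle $3\alpha$ about an axis orthogonal
to $\omega$. Then $\omega=\omega_++\omega_-$, where $\omega_\pm\ne0$ and
$g_\alpha\omega_\pm=e^{\pm3i\alpha}\omega_\pm$. The disc
\[
\zeta\mapsto(\zeta,\ \zeta e_5,\ \zeta^6\omega_++\omega_-)
\]
has its boundary in $M$, so $(0,0,\omega_-)\in\cM_A$. On the other hand,
$\cM_B$ is the polynomial hull of the matrix group $G$. Its elements
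$\sigma=(\sigma_1,\sigma_2,\sigma_3)$ satisfy
$\sigma_3=\sigma_1\bigwedge^2\sigma_2$. If the first component of $\sigma v$
vanishes, then so does the third. Hence $(0,0,\omega_-)\notin\cM_Bv$.\qed
\end{example}

\section{Hilbert--Mumford criterion for arbitrary orbits}

Let a connected compact Lie group $G$ act strongly continuously on a complex
Banach space $V$. A homogeneous polynomial on $V$ is the restriction of a
continuous multilinear form to the diagonal. We call $v\in V$ a {\it null
vector} if all invariant homogeneous polynomials of positive degree vanish at
$v$.

We use the finite dimensional criterion in the form due to Luna \cite{Lu} and
Kempf \cite[\S4]{Ke}: if $\dim V<\infty$ and a null vector $v$ is fixed by a
closed subgroup $K$, then $e^{i\tau\xi}v\to0$ as $\tau\to+\infty$ for some
$\xi$ in the Lie algebra of the centralizer $Z_G(K)$.

\begin{theorem}\label{hm}
Let $v\in V$ be a null vector with stabilizer $K$, and let $r$ be the rank of
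the compact group $N_G(K)/K$. For some $n\le r$, there exist vectors
$\xi_1,\dots,\xi_n\in\frg$ commuting with each other and with $K$, closed
subspaces $V_1\supseteq\dots\supseteq V_n$, and vectors $v_k\in V_k$, such
that
\begin{itemize}
\item[\rm1)] the operators $e^{i\tau\xi_k}$, $\tau\ge0$, extend from a dense
subspace of $V_k$ to uniformly bounded operators in $V_k$;
\item[\rm2)] $\lim_{\tau\to+\infty}e^{i\tau\xi_k}v_k=v_{k+1}$, where $v_1=v$
and $v_{n+1}=0$.
\end{itemize}
For each $K$ with $r\ge1$, there is a null vector with stabilizer $K$ in a
Hilbert space for which no shorter chain exists, even if the $\xi_k$ are not
required to commute.
\end{theorem}
\begin{proof}
Let $T_0$ be a maximal torus in $C=Z_G(K)^0$. Since $N_G(K)^0=CK^0$, we have
$\dim T_0/(T_0\cap K)=r$.

For a finite set $\Theta$ of irreducible representations of $G$, let
$v_\Theta$ be the sum of the corresponding isotypic components of $v$. It is
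$K$-fixed and generates a finite dimensional invariant subspace. This subspace
is the range of a continuous equivariant projection, by the Hahn--Banach
theorem and averaging. Pulling back invariant polynomials, we see that
$v_\Theta$ is a null vector in it.

Let $C_\Theta$ be the set of $g\in C$ such that no nonempty sum of
$T_0$-weights of $g^{-1}v_\Theta$ is zero. (The weights of a vector are those
of its nonzero weight components.) This set is nonempty by the finite
dimensional criterion. It is closed, because having a given weight is an open
condition, and it decreases as $\Theta$ grows. Choose
$g\in\bigcap_\Theta C_\Theta$ and put $T_1=gT_0g^{-1}$.

Every $T_1$-weight of $v$ is a weight of some $v_\Theta$. Hence $0$ is not a
weight of $v$, and $\{0\}$ is a face of the semigroup $S$ generated by $0$ and
these weights. They vanish on the Lie algebra of $T_1\cap K$, so
$\rank S\le r$. Take $\xi_k$ and $S_k$ from Lemma~\ref{face}, applied to $T_1$.
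Let $V_k$ be the closed span of the weight spaces with weights in $S_k$; then
$v\in V_1$. On the algebraic span of these spaces,
\[
e^{i\tau\xi_k}=\frac1\pi\int_\bbR\frac{\tau}{\tau^2+\alpha^2}\,
\exp(\alpha\xi_k)\,d\alpha,\qquad\tau>0.
\]
This proves 1). By uniform boundedness, these operators converge strongly on
$V_k$, as $\tau\to\infty$, to the projection that keeps the weights in
$S_{k+1}$ and annihilates the others. Define $v_{k+1}$ by 2). Then $v_{n+1}$
is the component of $v$ of weight $0$, which is zero.

To prove sharpness, identify the character lattice of $T_0/(T_0\cap K)$ with
$\bbZ^r$ and order it lexicographically. Let $\cU_k$ be the class of $K$-fixed
$T_0$-weight vectors, in finite dimensional unitary $G$-modules, whose weight
has zero first $k$ coordinates. Every element of $\bbZ^r$ occurs as a weight,
as one sees by restricting $\bbC[X]$ to $T_0o$.

For each irreducible module $W$, choose bases of unit vectors in all weight
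spaces of $W^K$ of positive weight. Enumerate all these vectors as
$u_j\in W_j$, $j\ge1$, and put $v=\sum2^{-j}u_j$ in the Hilbert sum of the
$W_j$. Each partial sum is contracted to zero by a one parameter subgroup of
$T_0^\bbC$. By continuity, $v$ is a null vector.

If $g$ fixes $v$, then it fixes all vectors of positive weight in $\cU_0$.
These include a vector $w\ne0$ whose weight has positive first coordinate, and
$w^{\otimes l}\otimes u$ for any $u\in\cU_0$ and large $l$. So $g$ fixes all
$K$-fixed vectors, and $g\in K$.

Consider any chain satisfying 2) in each $W_j$. We show by induction on
$k\le\min(n,r-1)$ that $\xi_k$ annihilates $\cU_k$. By the induction hypothesis,
$v_k$ and $v$ have the same component in $W_j$ whenever $u_j\in\cU_{k-1}$.
Hence $e^{i\tau\xi_k}w$ is bounded for $\tau\ge0$ if $w\in\cU_{k-1}$ has
positive weight. Fix a nonzero $w\in\cU_{k-1}$ whose weight has positive $k$-th
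coordinate, and let $u\in\cU_k$. The vectors
$e^{i\tau\xi_k}(w\otimes u^{\otimes l})$ are bounded in $\tau$ for every $l$.
Therefore $e^{i\tau\xi_k}u$ has no exponentially growing component. The same is
true for the conjugate vector $\bar u\in\cU_k$, whence $\xi_ku=0$.

If $n<r$, then $\cU_n$ contains some $u_j$, and the component of $v_{n+1}$ in
$W_j$ is $2^{-j}u_j\ne0$.
\end{proof}

\end{document}
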